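# Min-eccentricities in DAGs: a short proof of the trade-off, and factor 2 in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalirrooyfard and Kaufmann proved a time–accuracy trade-off for approximating the min-radius and all min-eccentricities of a directed acyclic graph. We give a short deterministic proof of their full theorem. Their recursive algorithm is replaced by an explicit estimate, which is correct by the triangle inequality and fast to search because its terms are monotone on blocks. A second, independent argument shows that with randomization no trade-off is needed: factor 2 for the min-radius, and factor 2+δ for all min-eccentricities, can be achieved in near-linear expected time.

## 1. Results

Let $G$ be a simple DAG with $n\ge2$ vertices, $m$ edges and nonnegative edge weights. Let $d$ be the shortest-path distance. The *min-eccentricity* of a vertex $v$ and the *min-radius* of $G$ are

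$$\varepsilon(v)=\max_u\ \min\{d(u,v),d(v,u)\},\qquad R=\min_v\varepsilon(v).$$

A *$c$-approximation* of $y$ is a number in $[y,cy]$. As in [DK], we assume $m\ge n-1$, since otherwise every $\varepsilon(v)$ is infinite. We also assume that the positive weights lie in a range $[w,W]$ with $W/w\le n^{O(1)}$. They need not be integers. Throughout, $0<\delta\le1$, and $\tilde O$ hides factors polylogarithmic in $n$.

**Theorem 1** (Dalirrooyfard and Kaufmann [DK, Theorem 1]). *For an integer $k\ge2$, put*

$$T_k=\min\left\{mn^{1/k},\ m^{2^{k-1}/(2^k-1)}\,n\right\}.$$

*One can deterministically $(k+\delta)$-approximate all min-eccentricities in time $\tilde O(T_k/\delta)$, and $k$-approximate the min-radius in time $\tilde O(T_k)$.*

### Previous work

Abboud, Vassilevska Williams and Wang [AVW] gave a 3-approximation of the min-radius of a DAG in time $\tilde O(m\sqrt n)$. They also showed that, under the Hitting Set Conjecture, no factor below 2 is achievable in truly subquadratic time on sparse DAGs. So $k=2$ is the tight case of Theorem 1.

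For general digraphs, Dalirrooyfard et al. [D+] obtained constant factors in time $\tilde O(m\sqrt n)$. Chechik and Zhang [CZ] obtained constant factors in near-linear time, including factor 4 for the min-radius. I recall that [CZ] also gives factors 3 and $3+\delta$ for DAGs in near-linear time, which would cover $k\ge3$, but I have not been able to recheck this. Later improvements [BKV, K] concern the min-diameter. I know of no proof of the case $k=2$, and hence of the whole theorem, other than that of [DK].

### What is new

The first contribution is a simpler proof of Theorem 1, given in Sections 2 and 3. It is deterministic and covers every $k$, both time bounds and real weights.

The proof in [DK] defines its algorithm by induction on $k$. It needs a search lemma producing a subinterval with three properties, a case analysis of the vertices around that subinterval, a second induction for the running time, and an unbalanced search for the radius. We keep its idea of routing paths through blocks of the topological order, but need none of these steps. Instead, formula (1) below defines a number $e(v)$ with $e(v)\le\varepsilon(v)\le k\,e(v)$, and the algorithm consists of binary searches in sorted lists.

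The second contribution is the following theorem. Its proof, in Section 4, is also short and does not use Section 3.

**Theorem 2.** *One can $(2+\delta)$-approximate all min-eccentricities in expected time $O(m\log^4 n/\delta)$, and 2-approximate the min-radius in expected time $O(m\log^4n)$. The output is always correct.*

We have $m\le T_k$, because $m\le n\sqrt m$. So if Las Vegas algorithms are allowed, Theorem 2 gives every case of Theorem 1 at once. To my knowledge, the best previous time for factor 2 was $\tilde O(\min\{m\sqrt n,\,m^{2/3}n\})$, with $2/3$ improved to $0.605$ for constant integer weights [DK].

Neither proof relies on a cited result.

## 2. Sweeps and tests

Number the vertices $0,\dots,n-1$ in topological order, and write $[a,b]=\{a,\dots,b\}$. Then

$$\varepsilon(v)=\max\Big\{\max_{u\le v}d(u,v),\ \max_{u\ge v}d(v,u)\Big\}.$$

The *mirror image* of $G$ reverses all edges and the order. It exchanges the two terms.

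Write $d(u,X)=\min_{x\in X}d(u,x)$. A path between two vertices of an interval $I$ stays in $I$. So for $X\subseteq I$, one pass of dynamic programming computes $d(u,X)$ for all $u\in I$, in time linear in the size of $G[I]$. The same holds for the distances from one vertex of $I$ to all of $I$. We call either computation a *sweep* of $I$. The intervals we sweep come from $O(\log n)$ partitions of the vertex set, so their induced subgraphs can be built beforehand in time $O(m\log n)$.

A *$c$-test* takes a threshold $r\in(0,\infty]$ and accepts or rejects each vertex, so that

$$v\text{ rejected}\ \Rightarrow\ \varepsilon(v)\ge r,\qquad v\text{ accepted}\ \Rightarrow\ \varepsilon(v)<cr.$$

The following reduction is standard.

**Lemma 3.** *All min-eccentricities can be $(c+\delta)$-approximated using $O((c/\delta)\log(cn))$ calls to a $c$-test.*

*Proof.* Test $r_j=(w/c)(1+\delta/c)^j$ for $j=0,1,\dots$, ending with the first value above $nW$. If $v$ is accepted at $j=0$, then $\varepsilon(v)<w$, so $\varepsilon(v)=0$. If $v$ is never accepted, then $\varepsilon(v)>nW$, so $\varepsilon(v)=\infty$. Otherwise $v$ is first accepted at some $j\ge1$. Then $r_{j-1}\le\varepsilon(v)<cr_j=(c+\delta)r_{j-1}$, and we output $cr_j$. ∎

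## 3. Proof of Theorem 1

We may assume $k\le\lceil\log_2n\rceil+1$. At that value $T_k=O(m)$ already, so larger values of $k$ give weaker statements.

### The estimate

Fix powers of two $b_0\ge b_1\ge\dots\ge b_k=1$ with $b_0\ge n$. Let $v_i$ be the vertex $v$ rounded down to a multiple of $b_i$. Thus $0=v_0\le v_1\le\dots\le v_k=v$. Define

$$h_i(v)=\max_{u\in[v_{i-1},\,v]}d\big(u,[v_i,v]\big)\qquad(1\le i\le k).\tag{1}$$

Let $e(v)$ be the largest of these $k$ numbers and the $k$ corresponding numbers for $v$ in the mirror image.

**Lemma 4.** $e(v)\le\varepsilon(v)\le k\,e(v)$.

*Proof.* Since $v\in[v_i,v]$, we have $h_i(v)\le\max_{u\le v}d(u,v)\le\varepsilon(v)$.

Conversely, start at any $u\in[v_0,v]$. Walk to a nearest vertex of $[v_1,v]$, from there to a nearest vertex of $[v_2,v]$, and so on. Step $i$ has length at most $h_i(v)$, and the walk ends in $[v_k,v]=\{v\}$. Hence $d(u,v)\le k\,e(v)$. Both arguments apply equally to the mirror image. ∎

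### Searching the estimate

A *level-$i$ block* is the set of all vertices sharing one value of $v_i$. The key observation is:

> On each level-$i$ block, $h_i$ is nonincreasing.

Indeed, $v_{i-1}$ and $v_i$ are constant on the block. The vertices $u\ge v_i$ contribute zero to (1). The remaining vertices $u$ form a fixed set, and their target $[v_i,v]$ grows with $v$.

So the $2kn$ numbers defining $e$ form sorted *lists*, one for each block of each level $1,\dots,k$, in $G$ and in its mirror image. We do not compute the lists in full, but read entries on demand. Put

$$T=\sum_{i=1}^k\frac{b_{i-1}}{b_i}\,\min\{m,\ nb_{i-1}\},\tag{2}$$

and note that $kn=O(T)$.

**Lemma 5.** *In total time $O(T)$ one can read one chosen entry from every list. For any $r$, the set $\{v:e(v)<r\}$ can be found in time $O(T\log n)$.*

*Proof.* An entry $h_i(v)$ is computed by one sweep of the level-$(i-1)$ block containing $v$. Each such block contains at most $b_{i-1}/b_i$ level-$i$ blocks, so it is swept at most that many times. Together, the level-$(i-1)$ blocks have $n$ vertices and at most $\min\{m,nb_{i-1}\}$ internal edges. Summing over $i$ gives the first claim.

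For the second, binary search for $r$ in every list, and discard the vertices whose entries are at least $r$. ∎

### The block sizes

Rounding every $b_i$ up to a power of two increases (2) by a factor of at most 4, so we may choose real sizes. There is one choice for each bound in $T_k$.

* Take $b_i=n^{1-i/k}$. Every term of (2) is at most $mn^{1/k}$.
* Put $x=m^{2^{k-1}/(2^k-1)}$. Take $b_0=n$ and $b_i=x^{1-2^{i-k}}$ for $1\le i\le k$. Then $b_1x=m$ and $b_1\le x$, so $b_1\le\sqrt m\le b_0$. The first term of (2) is at most $nm/b_1=nx$. Every later term is at most $nb_{i-1}^2/b_i=nx$.

The better choice gives $T=O(kT_k)=\tilde O(T_k)$.

### Min-eccentricities

By Lemma 4, accepting exactly the vertices with $e(v)<r$ is a $k$-test. Lemmas 3 and 5 now give a $(k+\delta)$-approximation in time $\tilde O(T_k/\delta)$.

### Min-radius

Let $\rho=\min_ve(v)$. By Lemma 4, $R\le k\rho\le kR$, so it suffices to find $\rho$. One test decides whether $\rho<r$. For polynomially bounded integer weights, binary search on $r$ finishes the proof.

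For real weights we use Megiddo's idea of parametric search [M]. Binary search every list for its largest entry that is at most $\rho$, if there is one, advancing all the searches together. Each of the $O(\log n)$ rounds reads at most one entry per list. To compare these entries with the unknown $\rho$, sort them and locate $\rho$ among them using $O(\log n)$ tests. Since $\rho$ is itself an entry of some list, it is the largest of the search results. The total time is $O(T\log^2n)=\tilde O(T_k)$.

This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Fix $r\in(0,\infty]$. The idea is that any set of vertices can either be rejected entirely or be replaced by a few stepping stones, few enough that we can sweep from each of them.

**Lemma 6.** *Let $A$ and $S$ be nonempty subsets of an interval $I$, with all of $A$ before all of $S$. Using an expected $O(\log n)$ sweeps of $I$, one can either*

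* *(a) certify that $\varepsilon(s)\ge r$ for every $s\in S$; or*
* *(b) find $X\subseteq S$ with $d(u,X)<r$ for every $u\in A$, together with the distances $d(x,v)$ for all $x\in X$ and $v\in I$.*

*Proof.* Start with $U=A$, $C=S$ and $X=\varnothing$. While $U$ and $C$ are both nonempty, choose $u\in U$ and $x\in C$ uniformly and independently. Sweep from $u$, into $x$, and from $x$. Add $x$ to $X$, and replace $U$ and $C$ by

$$U'=\{u'\in U:d(u',x)\ge r\},\qquad C'=\{x'\in C:d(u,x')<r\}.$$

If $C$ becomes empty, every $s\in S$ is at distance at least $r$ from some earlier vertex, which gives (a). If $U$ becomes empty, we have (b).

Consider one round. Let $p$ be the fraction of pairs in $U\times C$ at distance less than $r$. The set $U'$ depends only on $x$, and $C'$ depends only on $u$. By independence,

$$\mathbb E\big[\,|U'|\,|C'|\,\big]=(1-p)|U|\cdot p|C|\le\tfrac14|U|\,|C|.$$

By Markov's inequality, the probability that more than $j$ rounds occur is at most $n^24^{-j}$. The expected number of rounds is therefore $O(\log n)$. ∎

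### A 2-test

Split an interval $I$ with at least two vertices into its left half $A$ and its right half $B=[q,z]$. We binary search over the prefixes of $B$, maintaining integers $\ell<t$ such that:

* every $v\in[q,\ell]$ has $\varepsilon(v)\ge r$;
* if $t\le z$, we hold a set $X\subseteq[q,t]$ as in (b).

Initially $\ell=q-1$ and $t=z+1$. While $t>\ell+1$, put $s=\lfloor(\ell+t)/2\rfloor$ and apply Lemma 6 to $A$ and $S=[q,s]$. In case (a), set $\ell=s$. In case (b), set $t=s$ and keep the new $X$. This preserves both conditions, whether or not the outcomes are monotone in $s$.

When $t=\ell+1$, reject all of $[q,\ell]$. Also reject each $v\in[t,z]$ that has $d(x,v)\ge r$ for some $x\in X$. This is valid because $x\le t\le v$.

If $v\in B$ is not rejected, then for every $u\in A$ there is an $x\in X$ with

$$d(u,v)\le d(u,x)+d(x,v)<2r.\tag{3}$$

Apply this procedure to $[0,n-1]$, then to its two halves, and so on. Do the same in the mirror image, and accept the vertices that are never rejected. Every pair $u<v$ is separated by one of the splits. So (3) and its mirror image give $\varepsilon(v)<2r$ for every accepted $v$, and we have a 2-test.

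There are $O(\log n)$ levels of splits, and the subgraphs on each level have total size $O(m)$. Each split calls Lemma 6 $O(\log n)$ times. The test therefore takes expected time $O(m\log^3n)$. Lemma 3 gives the first part of Theorem 2.

### Min-radius

Start with the set $Q$ of all vertices. While $Q$ is nonempty, choose $v\in Q$ uniformly and compute $D=\varepsilon(v)$ by two sweeps. If $D=0$, stop. Otherwise run the 2-test on $G$ with $r=D/2$, and delete the rejected vertices from $Q$. Output the last value of $D$.

Every vertex that survives a round has min-eccentricity strictly below that of the chosen $v$. Hence $D$ decreases from round to round. Since $v$ is uniform in $Q$, the expected number of survivors is at most $|Q|/2$. So the expected number of rounds is $O(\log n)$, and the expected time is $O(m\log^4n)$.

The output is a min-eccentricity, so it is at least $R$. If it is zero, it is exact. Otherwise, a vertex of min-eccentricity $R$ was deleted in some round. In that round $R\ge D/2$, so the output is at most $2R$. This proves Theorem 2. ∎

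## Sources of ideas

Cutting the topological order into blocks, and halving it recursively, both go back to [AVW]. Finding stepping stones by binary search is from [DK], and the block sizes in Section 3 are those implicit in their recursion.

Eliminating candidates by searches from random samples is a familiar technique in distance approximation; see [BRSVW, CLRS, K]. Lemma 6 can be viewed as a randomized bipartite version of the classical proof that tournaments have dominating sets of logarithmic size. Choosing the next threshold from a random surviving candidate is also a standard device.
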